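\documentclass{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{General series expansions and the homotopy analysis method:
exact convergence regions and divergence for every $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Liu proposed that the parameter $h$ of the homotopy analysis
method acts like the expansion point $t_0$ of a general series, and
they checked this on functions known in closed form. For power bases
we give a necessary and sufficient condition for the two parameters
to produce the same convergence interval. We verify the condition for
a class of nonlinear equations that includes the Blasius equation, and
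we obtain exact regions, rates and the optimal $h$. Our main result is
that the correspondence can fail completely for exponential bases.
Liao's explicit series for the Blasius and Falkner--Skan flows diverges
at every point $\eta>0$, for every $h\ne0$ and every decay rate of the
basis. We determine the factorial growth of its terms, including the
constant. For all sufficiently large decay rates, a general series in
the same exponential converges on the whole half-line.
\end{abstract}

\section{Introduction}

A series solution of a nonlinear differential equation often converges
on only part of the domain of interest. Liao's homotopy analysis method
\cite{book} is a widely used way of trying to enlarge that part.
Write the equation as $Lu+N(u)=0$ with $L$ linear, choose an initial
guess $u_0$ and a real number $h\ne0$, and form the homotopy
\begin{equation}\label{hom}
(1-q)L(\Phi-u_0)=qh\,[L\Phi+N(\Phi)].
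\end{equation}
The coefficients of the formal solution $\Phi=\sum_{m\ge0}u_mq^m$ are
found from linear problems, and the proposed solution is
$\sum_{m\ge0}u_m$. By collecting the terms in $L(\Phi-u_0)$, we can
rewrite Eq.(\ref{hom}) as
\begin{equation}\label{eps}
L(\Phi-u_0)+\eps\,[Lu_0+N(\Phi)]=0,\qquad
\eps=\eps(q)=\frac{-hq}{1-(1+h)q}.
\end{equation}
This is the substitution of Euler summation \cite[Ch.~VIII]{hardy}.
The connection of the method with the Euler transform was noted by
Liao \cite{euler}.

What can $h$ actually do? Liu \cite{liu} related it to a shift of the
centre of a Taylor series. Liu and Liu \cite{LL} extended this idea to
general series $\sum c_ne_n(t,t_0)$. For $(1+t)^\alpha$, and for
$\tanh t$ in the basis $(\e^{-2t}-t_0)^n$, they obtained series of
Liao's type by taking $t_0=-1-1/h$. Van Gorder \cite{vg} accepted the
equivalence for power series, but argued from explicitly solvable
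examples that other bases make the homotopy method the stronger one.
The general convergence results that we know are conditional. They
require the location of the complex singularities of the solution
\cite{taylor}, a ratio bound on all late terms \cite{turk}, or
invertibility and smoothness in suitable Banach spaces \cite{xu}.

The Blasius boundary layer is a standard test case with no known
closed form. Liao gave two homotopy series for it. The first
\cite{L97,JFM} uses powers of $\eta$ and has a stated convergence
region that depends on $h$. The second \cite{L99,JFM} uses the functions
$\eta^j\e^{-k\beta\eta}$ and extends to the Falkner--Skan flows. It was
presented as an explicit solution on the whole half-line, its
convergence being inferred from computed partial sums.

In the present paper we prove three things. In Section 2 we
characterize the functions for which $h$ and $t_0$ give the same
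interval in a power basis; the equivalence is not automatic even there.
In Section 3 we verify the criterion directly from the differential
equation for a class that contains the Blasius problem. This proves the
stated region of Liao's first series. In Section 4 we prove our main
result, Theorem~\ref{main}: \emph{the second series diverges for every
$h$ and every $\beta$}. For the Blasius flow its terms satisfy
\[
f_m(\eta)\sim-\exp\Big(\frac{(1-h)\beta^2}{h}-1\Big)
\Big(\frac{h}{\beta^2}\Big)^m\frac{m!}{\sqrt{\pi m}}\,f_0(\eta)
\qquad(\eta>0,\ m\to\infty).
\]
In contrast, the general series in the basis $(\e^{-\beta\eta}-1)^n$
converges for all $\eta\ge0$ when $\beta$ is large enough. To our
knowledge the divergence has not been established before.

\section{On the generalized Taylor series}

Let $Y(z)=\sum y_nz^n$ have real coefficients and radius of convergence
$\sigma\in(0,\infty)$. In the power-basis problems considered below,
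the solution of Eq.(\ref{eps}) is $Y(\eps z)$, up to a factor that does
not depend on $q$. We therefore define $Y_m$ by
\begin{equation}\label{Ym}
Y(z\eps(q))=\sum_{m=0}^{\infty}Y_m(z;h)q^m .
\end{equation}
Expanding $\eps(q)^n$ gives
\[
\sum_{j=0}^mY_j(z;h)=y_0+\sum_{n=1}^m\mu^{m,n}(h)y_nz^n,\quad
\mu^{m,n}(h)=(-h)^n\sum_{k=0}^{m-n}\binom{n-1+k}{k}(1+h)^k .
\]
Thus $\sum Y_m$ is Liao's generalized Taylor series. By the
\emph{convergence interval} of a series we mean the interior of the set
of real $z$ at which it converges.

\begin{theorem}\label{crit}
Suppose that $Y$ continues analytically along $[0,\infty)$, and let
$-1<h<0$. The following statements are equivalent.

(a) The series $\sum Y_m(z;h)$ has the same convergence interval as the
Taylor series of $Y$ at some real point $t_0$, where $Y$ is continued
to $t_0$ along the real axis.

(b) $Y$ is holomorphic in the disc whose diameter is the interval
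\begin{equation}\label{int}
-\sigma<z<\sigma\Big(\frac2{|h|}-1\Big).
\end{equation}
In this case the common interval is (\ref{int}) and
$t_0=-\sigma(1+1/h)$. In particular, (a) holds for all $h\in(-1,0)$ if
and only if $Y$ is holomorphic in the half-plane $\re z>-\sigma$.
\end{theorem}

\begin{proof}
Put $\omega=|h|/(2-|h|)\in(0,1)$. For real $z\ne0$, the map
$q\mapsto z\eps(q)$ sends the unit disc onto the disc $\Delta(z)$ whose
diameter has end points $z$ and $-\omega z$. So (\ref{Ym}) has radius
at least $1$ exactly when $Y$ is holomorphic in $\Delta(z)$. For $z$ of
a fixed sign, the closure of each of these discs lies in every larger
one. Hence the convergence interval is $(-z_-,z_+)$, where
$\Delta(-z_-)$ and $\Delta(z_+)$ are the largest discs of the two
families in which $Y$ is holomorphic. Each of them has a singular point
on its boundary.

Assume (a). Then $Y$ is holomorphic in the disc $\Delta$ with diameter
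$(-z_-,z_+)$. If $\omega z_+<z_-$, the closure of $\Delta(z_+)$ lies in
$\Delta\cup\{z_+\}$ and contains no singular point, which is impossible.
So $\omega z_+\ge z_-$. The closure of $\Delta(-z_-)$ then lies in
$\Delta\cup\{-z_-\}$, and therefore $-z_-$ is singular. This forces
$\omega z_+=z_-=\sigma$, which is (b).

Assume (b). The disc in (b) is $\Delta(\sigma/\omega)$, and it contains
every point of $|z|\le\sigma$ except $-\sigma$. Hence $-\sigma$ is
singular, $z_-=\sigma$ and $z_+=\sigma/\omega$. The same disc is the disc
of convergence of the Taylor series at its centre $-\sigma(1+1/h)$.
Finally, these discs exhaust $\re z>-\sigma$ as $h\uparrow0$.
\end{proof}

For $\sigma=1$ we recover the relation $t_0=-1-1/h$ of \cite{LL}. For
$Y=1/(1+z^2)$, on the other hand, no $t_0$ corresponds to any
$h\in(-1,0)$.

\section{General series expansions and exact convergence regions}

We first draw the consequences of the half-plane condition. Besides
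shifted powers we use Euler's basis $e_n(z,\tau)=(z/(z+\tau))^n$ with
$\tau>0$. The corresponding general series is
\begin{equation}\label{gen}
Y(z)=\sum_{n=0}^\infty c_ne_n(z,\tau),\qquad c_0=y_0,\quad
c_n=\sum_{k=1}^n\binom{n-1}{k-1}\tau^ky_k .
\end{equation}
Here $c_n$ is the $n$-th Taylor coefficient of $Y(\tau\zeta/(1-\zeta))$
at $\zeta=0$. We call $Y$ \emph{singular at infinity} if it does not
agree, for large positive $z$, with a function holomorphic at $\infty$.

\begin{theorem}\label{rate}
Let $Y$ be holomorphic in $\re z>-\sigma$.

(i) For $-2<h<0$ the convergence interval of $\sum Y_m(z;h)$ is
(\ref{int}).

(ii) If $Y$ is singular at infinity, then for real $z\ne0$ and $h\ne0$,
\begin{equation}\label{r}
\limsup_{m\to\infty}|Y_m(z;h)|^{1/m}
=\max\{|1+h|,\ |1+h+hz/\sigma|\}.
\end{equation}
For $z>-\sigma$ the minimum over $h$ is $|z|/(z+2\sigma)$, attained at
$h=-2\sigma/(z+2\sigma)$.

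(iii) The series (\ref{gen}) converges to $Y$ for all $z\ge0$ if and
only if $\tau\le2\sigma$. For $\tau=2\sigma$ it agrees term by term, at
each $z>-\sigma$, with the homotopy series for $h=-2\sigma/(z+2\sigma)$.
\end{theorem}

\begin{proof}
As before, $-\sigma$ is singular. The preimage of
$\{\re w\le-\sigma\}\cup\{\infty\}$ under $q\mapsto w=z\eps(q)$ is a
closed disc of the Riemann sphere. It is symmetric about the real axis
and does not contain $0$. Its distance from $0$ is therefore attained
at one of its two real boundary points,
\[
q_\infty=(1+h)^{-1},\qquad q_\sigma=(1+h+hz/\sigma)^{-1},
\]
which correspond to $w=\infty$ and $w=-\sigma$. So the radius of
(\ref{Ym}) is at least $\min\{|q_\infty|,|q_\sigma|\}$. Equality holds
if $|q_\sigma|\le|q_\infty|$, and it always holds if $Y$ is singular at
infinity. This proves (i) and (\ref{r}). For $z>-\sigma$ the maximum in
(\ref{r}) is smallest when $1+h=-(1+h+hz/\sigma)$, which completes (ii).

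The map $\zeta\mapsto\tau\zeta/(1-\zeta)$ sends $|\zeta|<1$ onto
$\re z>-\tau/2$ and $[0,1)$ onto $[0,\infty)$. This gives the first part
of (iii). If $\zeta=z/(z+\tau)$ and $h=-\tau/(z+\tau)$, then
$z\eps(q)=\tau\zeta q/(1-\zeta q)$, so that $Y_n(z;h)=c_n\zeta^n$.
\end{proof}

The difficulty is to verify the half-plane condition when the solution
is unknown. Recall that $G$ is \emph{completely monotone} if
$(-1)^nG^{(n)}\ge0$ on $(0,\infty)$ for all $n\ge0$. A \emph{Bernstein
function} is a nonnegative function with a completely monotone
derivative. We use three standard facts \cite[Chs.~1 and 3]{SSV}. The
completely monotone functions are the Laplace transforms of positive
measures on $[0,\infty)$. A completely monotone function of a Bernstein
function is completely monotone. A finite pointwise limit of Bernstein
functions is a Bernstein function.

\begin{theorem}\label{class}
Let $D=z\,d/dz$, $k\ge1$ and $\nu_1,\dots,\nu_{k-1}>-1$. Let $G$ be
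nonconstant, completely monotone, and analytic at $0$. The power series
solution of
\begin{equation}\label{U}
D(D+\nu_1)\cdots(D+\nu_{k-1})U=zG(U),\qquad U(0)=0,
\end{equation}
has a radius $\sigma\in(0,\infty)$ and is holomorphic in
$\re z>-\sigma$. Hence Theorems \ref{crit} and \ref{rate} apply to $U$
and to $U'$.
\end{theorem}

\begin{proof}
The formal solution is unique because $n\prod_j(n+\nu_j)\ne0$ for
$n\ge1$. Eq.(\ref{U}) says that $\prod_j(D+\nu_j+1)U'=G(U)$, or
equivalently
\[
U(z)=\int_0^z\int_{[0,1]^{k-1}}G\big(U(s_1\cdots s_{k-1}\xi)\big)
\prod_js_j^{\nu_j}\,ds\,d\xi .
\]
For $k=1$ the inner integral is $G(U(\xi))$. Iterate this equation
starting from $U=0$; for the Blasius problem this is Weyl's iteration
\cite{weyl}. The iterates converge uniformly on a small complex disc by
contraction. They also converge locally uniformly on $[0,\infty)$ by
Picard's estimate, since $|G'|\le|G'(0)|$ there.

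If one iterate is a Bernstein function, then the inner integral is
completely monotone in $\xi$, so the next iterate is a Bernstein
function. Hence so is the limit, and for $z>0$
\begin{equation}\label{lap}
U'(z)=\int_{[0,\infty)}\e^{-zs}\,d\Lambda(s),\qquad\Lambda\ge0 .
\end{equation}
Monotone convergence gives $\int s^nd\Lambda=|U^{(n+1)}(0)|$. Summing
the exponential series, we get $\int\e^{rs}d\Lambda<\infty$ for
$0<r<\sigma$. So (\ref{lap}) is holomorphic in $\re z>-\sigma$.

It remains to see that $\sigma<\infty$. Write $-U(-r)=\sum v_nr^n$, where
$v_n\ge0$ and $v_1>0$. The Taylor coefficients of $v\mapsto G(-v)$ are
nonnegative, and $G''(0)>0$. The coefficient of $r^{2n+1}$ in (\ref{U})
therefore gives $v_{2n+1}\ge cn^{-k}v_n^2$ with $c>0$. For $n_j=2^j-1$
we obtain
\[
2^{-j-1}\ln v_{n_{j+1}}\ge2^{-j}\ln v_{n_j}-Cj2^{-j}.
\]
Thus $v_{n_j}^{1/n_j}$ is bounded away from $0$.
\end{proof}

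\textbf{Remark 1}. If $L$ is the left side of (\ref{U}) and $u_0=0$,
then Eq.(\ref{eps}) has the solution $U(\eps z)$. The class contains
$u^{(k)}(t)=G(u)$ with zero initial data, where $z=t^k$ and
$\nu_j=-j/k$. It contains the isothermal sphere $u''+2u'/t=\e^{-u}$,
where $z=t^2$ and $\nu_1=1/2$. It also contains the example of
\cite{LL} in both bases. Indeed $u''=\e^{-2u}$ gives $u'=\tanh t$, while
$D^2U=z\e^{-2U}$ gives $1-2DU=\tanh t$ for $z=\e^{-2t}$.

\textbf{Remark 2}. Equal intervals do not make the two series equal.
The Taylor series at $t_0=-\sigma(1+1/h)$ has the rate
$|1+h+hz/\sigma|$. This never exceeds (\ref{r}), and it is strictly
smaller near $z=t_0$ when $h\ne-1$.

\section{A typical example}

We consider the Falkner--Skan problem
\begin{equation}\label{FS}
f'''+\kappa\,[ff''+b(1-f'^2)]=0,\qquad f(0)=f'(0)=0,\quad f'(\infty)=1,
\end{equation}
where $\kappa>0$ is a normalization. The Blasius problem is the case
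$b=0$, $\kappa=1/2$.

We begin with the power basis for the Blasius problem. Put
$\alpha=f''(0)>0$ and $u=\frac12\int_0^\eta f$. Then
$f''=\alpha\e^{-u}$, so $u'''=\frac\alpha2\e^{-u}$ with zero initial
data. By Remark 1, $u=U(\eta^3)$ with $U$ as in Theorem~\ref{class}, and
$f=\eta^2Y(\eta^3)$ with $Y=6U'$. Let $\rho=\sigma^{1/3}$; its known
value is about $5.69$ \cite{boyd}. Liao's first series comes from
$L=d^3/d\eta^3$, the guess $\alpha\eta^2/2$ and the initial data of $f$.
For these choices Eq.(\ref{eps}) has the solution $\eta^2Y(\eps\eta^3)$.

\begin{corollary}\label{power}
The Blasius function is holomorphic in $\re\eta^3>-\rho^3$. For $-2<h<0$,
Liao's power series converges at a real point $\eta$ if and only if
\[
-\rho<\eta<\rho\,(2/|h|-1)^{1/3}.
\]
Its rate at $\eta\ne0$ is (\ref{r}) with $z=\eta^3$.
\end{corollary}

\begin{proof}
Since $Y(z)\sim z^{-1/3}$ as $z\to+\infty$, $Y$ is singular at infinity.
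By Theorems \ref{rate} and \ref{class}, only the end points remain. At
an end point we have $q_\sigma=\pm1$. If the terms tended to zero there,
then $(1-|q|)Y(z\eps(q))\to0$ as $q\to q_\sigma$ in $(-1,1)$. This means
that $g(t)=f(-t)$ is $o(1/(\rho-t))$ as $t\uparrow\rho$. Then
$g''=\alpha\exp(\frac12\int_0^tg)=O((\rho-t)^{-1/2})$. So $g'$ and $g$
are bounded, and hence so is $g''$. The solution would continue
analytically through $\eta=-\rho$, a contradiction.
\end{proof}

The case $\tau=\rho^3$ of Theorem~\ref{rate}(iii) also confirms Boyd's
numerical observation \cite{boyd} that the Euler-accelerated Blasius
series converges for all $\eta>0$.

We turn to the exponential basis, for general $b$ and $\kappa$.
Following Liao \cite{L99,JFM}, fix $\beta>0$ and take
\[
L=\frac{d^3}{d\eta^3}+\beta\frac{d^2}{d\eta^2},\qquad
f_0(\eta)=\eta-\frac{1-\e^{-\beta\eta}}{\beta}.
\]
The terms of $\Phi=\sum f_m(\eta)q^m$ are defined by
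\begin{equation}\label{Liao}
(1-q)L(\Phi-f_0)=qh\big\{\Phi'''+\kappa[\Phi\Phi''+b(1-\Phi'^2)]\big\}
\end{equation}
and by $f_m(0)=f_m'(0)=f_m'(\infty)=0$ for $m\ge1$. They are unique,
because the kernel of $L$ is spanned by $1$, $\eta$ and
$\e^{-\beta\eta}$. Since $Lf_0=0$, Eq.(\ref{eps}) reads
\begin{equation}\label{Phi}
\Phi'''+\beta(1-\eps)\Phi''+\kappa\eps\,[\Phi\Phi''+b(1-\Phi'^2)]=0 .
\end{equation}

\begin{theorem}\label{main}
Let $\kappa>0$, $\beta>0$ and $h\ne0$. Let $b$ be real with
$2b\notin\{-1,-2,\dots\}$. Then, for every $j\ge0$ and uniformly on
bounded subsets of $\eta\ge0$,
\begin{equation}\label{asym}
\lim_{m\to\infty}
\frac{f_m^{(j)}(\eta)}{(2\kappa h/\beta^2)^m\,m!\,m^{2b-1/2}}
=-K f_0^{(j)}(\eta),
\end{equation}
where
\[
K=\frac{4^b}{\sqrt\pi\,\Gamma(1+2b)}
\exp\Big(\frac{(1-h)\beta^2}{2\kappa h}-1\Big)\ne0 .
\]
Consequently $\sum f_m(\eta)$ and all its termwise derivatives diverge
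at every $\eta>0$. The series $\sum f_m''(0)$ for the wall shear also
diverges.
\end{theorem}

The condition on $b$ holds throughout the range of attached flows,
which begins at $b\approx-0.1988$. The proof uses three lemmas. The
first reduces the wall shear to a polynomial recurrence that involves
neither $h$ nor $\beta$. The rescaled equation in its proof is that of
the strong suction expansion \cite{watson}, and the use of the velocity
as a variable is in the spirit of Crocco's transformation.

Put $a=1+2b$. Define polynomials $g_n(w)$ and $r_n(w)$ by
$g_1=a-(1+b)w$ and
\begin{equation}\label{rec}
r_n(w)=\frac1w\int_0^wg_n,\qquad
g_n=(2n-3)(1-w)r_{n-1}+\sum_{k=1}^{n-1}r_kg_{n-k}\quad(n\ge2),
\end{equation}
where the formula for $r_n$ also applies to $n=1$.

\begin{lemma}\label{red}
Let $A(x)=-\sum_{n\ge1}r_n(1)x^n$. As formal series in $q$,
\begin{equation}\label{shear}
\Phi''(0)=\beta(1-\eps(q))\,[1+A(x(q))],\qquad
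x(q)=\frac{\kappa h}{\beta^2}\,\frac{q\,(1-(1+h)q)}{(1-q)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\beta(1-\eps)$ and $\Phi=\varphi(s)/\lambda$ with
$s=\lambda\eta$. Since $-\kappa\eps/\lambda^2=x(q)$, Eq.(\ref{Phi})
becomes
\begin{equation}\label{phi}
\varphi'''+(1-x\varphi)\varphi''-xb(1-\varphi'^2)=0 .
\end{equation}
We construct a formal solution of this equation. Let
$r(X,w)=\sum_{n\ge1}r_n(w)X^n$, $g=(wr)_w$ and $R=1-r$. The recurrence
(\ref{rec}) and the value of $g_1$ say that
\begin{equation}\label{R}
Rg-X(1-w)R+2X^2(1-w)R_X-bX(2-w)=0 .
\end{equation}
Let $E=\mathbb{R}[s,\e^{-s}]$ and let $E_0$ be its ideal $\e^{-s}E$.
Consider, for $w=\sum w_n(s)x^n$, the system
\[
w'=-\theta wR(X,w),\quad w(0)=1,\qquad
\varphi=\int_0^s(1-w),\quad\theta=1-x\varphi,\quad X=\frac{x}{\theta^2}.
\]
We have $w_0=\e^{-s}$. At order $x^n$ the system equates $w_n'+w_n$ to
an element of $E_0$ determined by $w_0,\dots,w_{n-1}$. It therefore has
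a solution with all $w_n\in E_0$.

For this solution $\varphi''=\theta wR$, $\theta'=-\theta^2X(1-w)$ and
$X'=2\theta X^2(1-w)$. Since $(wR)_w=1-g$, differentiation gives
\[
\varphi'''=\theta^2w\,[-X(1-w)R-R(1-g)+2X^2(1-w)R_X].
\]
Also $1-\varphi'^2=w(2-w)$. So the left side of (\ref{phi}) is
$\theta^2w$ times the left side of (\ref{R}), and it vanishes.

Now expand $\varphi(\lambda\eta)/\lambda$ in powers of $q$, with
$x=x(q)$. The result solves (\ref{Phi}) and has constant term $f_0$. It
satisfies the boundary conditions at each order, because $w(0)=1$ and
$w_n\in E_0$. By uniqueness it is $\Phi$. Finally
$\varphi''(0)=R(x,1)=1+A(x)$.
\end{proof}

For $b=0$ we find $A(x)=-\frac12x-\frac56x^2-\frac{275}{72}x^3-\cdots$.
For instance, the second-order approximation to the Blasius wall shear
is $\beta(1+h)^2-h/(2\beta)-5h^2/(24\beta^3)$.

The next lemma collects facts about factorially divergent series. They
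are special cases or variants of results of Bender \cite{bender} and
Borinsky \cite{bor}, and we include the short proofs. We write $[q^n]F$
for the coefficient of $q^n$ in $F$. For real $\gamma$ and $n\ge1$ we put
\[
M_n=M_n(\gamma)=2^nn!\,n^\gamma .
\]

\begin{lemma}\label{fact}
Let $F=\sum_{n\ge1}F_nq^n$ be a formal series with $F_n=O(M_n)$.

(i) $\sum_{k=1}^{n-1}M_kM_{n-k}=O(M_{n-1})=O(M_n/n)$.

(ii) If $H(q,y)$ is holomorphic near $(0,0)$, then
\[
[q^n]H(q,F(q))=H_y(0,0)F_n+O(M_n/n).
\]
The estimate is uniform over functions $H$ with a common bound on a
common polydisc.

(iii) If $F_n/M_n\to\ell$ and $\xi(q)=q+\xi_2q^2+\cdots$ is convergent,
then $[q^n]F(\xi(q))/M_n\to\ell\,\e^{\xi_2/2}$.
\end{lemma}

\begin{proof}
(i) For $k\le n/2$ we have $\binom nk\ge(n/k)^k\ge2^{k-1}n/k$. Hence
$M_kM_{n-k}/M_n\le2^{|\gamma|+1-k}k^{\gamma+1}/n$. Sum over $k$ and use
symmetry.

(ii) Write $H=\sum H_{ij}q^iy^j$. By Cauchy's estimates, and by (i) and
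induction on $j$, there is $C\ge1$ such that $|H_{ij}|\le C^{i+j+1}$ and
$|[q^l]F^j|\le C^jM_{l-j+1}$ for $l\ge j\ge1$. The terms with $j=0$
contribute $O(C^n)$, and $(i,j)=(0,1)$ gives the main term. Group the
other terms by $d=i+j-1$. They contribute at most
\[
\sum_{d=1}^{n-1}(d+1)C^{2d+3}M_{n-d}.
\]
Since $(d+1)C^{2d+3}=O(M_d)$, this is $O(M_n/n)$ by (i).

(iii) Write $\xi=qv(q)$ with $|[q^j]v|\le C^j$. Then
\[
\frac{[q^n]F(\xi(q))}{M_n}=\sum_{k=0}^{n-1}\frac{F_{n-k}}{M_{n-k}}
\cdot\frac{(1-k/n)^\gamma}{2^kk!}\cdot\frac{[q^k]v^{n-k}}{\binom nk}.
\]
The last factor is at most $C^k$ in modulus, by comparison with
$(1-Cq)^{-(n-k)}$, and it tends to $\xi_2^k$ for fixed $k$. Also
$(1-k/n)^\gamma\le(k+1)^{|\gamma|}$. Dominated convergence gives the
limit.
\end{proof}

The key step is the asymptotic solution of (\ref{rec}). The linear part
of the recurrence fixes the function $(1-w)\e^{-w}$ up to the factor
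$2n-3$, and it grows at most half as fast on functions that vanish at
$w=0$. The value at $w=0$ therefore controls the whole polynomial.

\begin{lemma}\label{late}
Let $a\notin\{0,-1,-2,\dots\}$, $\gamma=a-\frac32$ and
$C_a=2^{a-1}/(\sqrt\pi\,\Gamma(a))$. Then
$r_n(w)/M_n(\gamma)\to C_a\e^{-w}$ uniformly on $[0,1]$.
\end{lemma}

\begin{proof}
Put $P_n=r_n(0)=g_n(0)$. Then
\begin{equation}\label{P}
P_1=a,\qquad P_n=(2n-3)P_{n-1}+\sum_{k=1}^{n-1}P_kP_{n-k}.
\end{equation}
If we write $\sum P_nX^n=X(a+T(X))$, this recurrence becomes the Riccati
equation
\[
T=X\,[\,2XT'+(a+T)(a+1+T)\,].
\]
The substitution $T=2XS'/S$ turns it into the linear equation
\[
2XS'=X(2X\partial_X+a+1)(2X\partial_X+a)S .
\]
The solution with $S(0)=1$ has the coefficients
\[
S_n=\frac{\Gamma(a+2n)}{\Gamma(a)\,2^nn!}\sim C_aM_n(\gamma),
\]
where we used Stirling's formula. By Lemma~\ref{fact}(ii),
$[X^n]\ln S\sim S_n$. Therefore
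\begin{equation}\label{Pas}
P_n=2(n-1)[X^{n-1}]\ln S\sim C_aM_n(\gamma).
\end{equation}

Next let $\chi(w)=(1-w)\e^{-w}=(w\e^{-w})'$, and write
\[
g_n=P_n\chi+d_n,\qquad r_n=P_n\e^{-w}+\bar d_n,\qquad
\bar d_n(w)=\frac1w\int_0^wd_n .
\]
Since $d_n(0)=0$, the number $\delta_n=\sup_{0<w\le1}|d_n(w)|/w$ is
finite, and $|\bar d_n(w)|\le\delta_nw/2$. Subtracting $\chi$ times
(\ref{P}) from (\ref{rec}) gives
\[
d_n=(2n-3)(1-w)\bar d_{n-1}+\sum_{k+l=n}(r_kg_l-P_kP_l\chi),
\]
where $k,l\ge1$. Each summand equals
\[
P_kP_l\chi\,(\e^{-w}-1)+P_k\e^{-w}d_l+P_l\chi\bar d_k+\bar d_kd_l .
\]
On $[0,1]$ its modulus is at most $wQ_kQ_l$, where $Q_n=|P_n|+\delta_n$.
Thus
\begin{equation}\label{delta}
\delta_n\le\Big(n-\frac32\Big)\delta_{n-1}+\sum_{k=1}^{n-1}Q_kQ_{n-k}.
\end{equation}

Together with (\ref{P}), this gives
$Q_n\le(2n-3)Q_{n-1}+2\sum Q_kQ_{n-k}$. So $2Q_n$ is bounded by the
solution of (\ref{P}) with $a$ replaced by $2Q_1>0$. Applying
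(\ref{Pas}) to that solution, we get $Q_n=O(M_n(\gamma'))$ for some real
$\gamma'$.

We now lower the exponent. Suppose that $Q_n=O(M_n(\gamma'))$. By
Lemma~\ref{fact}(i) the sum in (\ref{delta}) is $O(M_n(\gamma'-1))$.
Hence $t_n=\delta_n/M_n(\gamma'-1)$ satisfies
\[
t_n\le\big(\tfrac12+o(1)\big)t_{n-1}+O(1),
\]
and so it is bounded. In view of (\ref{Pas}), we may replace $\gamma'$
by $\max\{\gamma,\gamma'-1\}$. After finitely many steps we reach
$\gamma'=\gamma$, and one more step gives $\delta_n=O(M_n(\gamma)/n)$.
The lemma follows from $r_n=P_n\e^{-w}+\bar d_n$ and (\ref{Pas}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\gamma=2b-\frac12$. By Lemma~\ref{late},
$[x^n]A/M_n\to-C_a/\e$. Put $x_1=\kappa h/\beta^2$ and $\tilde q=x_1q$.
By (\ref{shear}),
\[
x=\tilde q+\frac{1-h}{x_1}\,\tilde q^{\,2}+\cdots .
\]
Lemma~\ref{fact}(iii), applied in the variable $\tilde q$, shows that
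$F(q)=A(x(q))$ satisfies
\begin{equation}\label{F}
\frac{[q^m]F}{x_1^mM_m}\longrightarrow
-\frac{C_a}{\e}\exp\frac{1-h}{2x_1}=-K .
\end{equation}

To pass from the wall to the interior, let $\Psi(\eta;q,y)$ be the
solution of the differential equation (\ref{Phi}) with the initial data
\[
\Psi(0)=\Psi'(0)=0,\qquad\Psi''(0)=\beta(1-\eps(q))(1+y).
\]
For $q=0$ the equation is linear and $\Psi=(1+y)f_0$. Fix $j$ and a
bounded interval $[0,\eta_1]$. By analytic dependence on parameters,
$\Psi^{(j)}$ is holomorphic in $(q,y)$ on a polydisc about $(0,0)$, and
it is bounded there uniformly for $\eta\in[0,\eta_1]$.

By Lemma~\ref{red}, the formal series $\Phi$ and $\Psi(\eta;q,F(q))$
solve the same equation with the same initial data. Their coefficients
satisfy the same successive linear initial value problems, so
\begin{equation}\label{comp}
\Phi(\eta;q)=\Psi(\eta;q,F(q)).
\end{equation}
Lemma~\ref{fact}(ii), again in the variable $\tilde q$, now gives
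\[
f_m^{(j)}(\eta)=f_0^{(j)}(\eta)\,[q^m]F+O(|x_1|^mM_m/m)
\]
uniformly on $[0,\eta_1]$. With (\ref{F}) this proves (\ref{asym}). The
divergence follows because $f_0^{(j)}(\eta)\ne0$ for $\eta>0$ and
$f_0''(0)=\beta$.
\end{proof}

Additional control parameters, such as those of the optimal approach in
\cite{opt}, do not restore convergence as long as they are held fixed.

\begin{corollary}\label{deform}
Under the hypotheses of Theorem~\ref{main}, replace the factors $1-q$
and $qh$ in (\ref{Liao}) by $1-B_1(q)$ and $B_2(q)$. Suppose that $B_1$
and $B_2$ are holomorphic near $0$, vanish at $0$, and that
$B_2\not\equiv0$. Then $\sum f_m(\eta)q^m$ has radius of convergence
zero for every $\eta>0$.
\end{corollary}

\begin{proof}
Eqs.(\ref{Phi}) and (\ref{comp}) remain valid with
$\eps=-B_2/(1-B_1-B_2)$ and $F=A(x(q))$, where
$x=-\kappa\eps/(\beta(1-\eps))^2$. We have
$\Psi_y(\eta;0,0)=f_0(\eta)\ne0$. If $\Phi(\eta;q)$ had a positive
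radius, then so would $F$, by the implicit function theorem. Write
$x(q)=\xi(q)^k$ with $k\ge1$, $\xi(0)=0$ and $\xi'(0)\ne0$. Then
$A(\xi^k)$ would be a convergent series in $\xi$, contrary to
Lemma~\ref{late}.
\end{proof}

We finally treat (\ref{FS}) by the general series method. We use the
basis $(\e^{-\beta\eta}-t_0)^n$ of \cite{LL}, with $t_0=1$.

\begin{theorem}\label{pos}
Let $f$ be a solution of (\ref{FS}) for which $1-f'$ and $f''$ decay
faster than every exponential. There is $\beta_0$ such that, for all
$\beta\ge\beta_0$,
\begin{equation}\label{expser}
f(\eta)=\sum_{n=0}^\infty c_n(\e^{-\beta\eta}-1)^n,\qquad
-\frac{\ln2}{\beta}<\eta<\infty ,
\end{equation}
and this is the exact convergence interval. For the Blasius flow one
can take $\beta_0=\pi/\rho$.
\end{theorem}

The decay hypothesis holds for the usual boundary layer solutions,
whose decay is Gaussian \cite[Ch.~XIV]{hartman}.

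\begin{proof}
Put $w=1-f'$ and $p=f''$, so that
\[
f'=1-w,\qquad w'=-p,\qquad p'=-\kappa[fp+bw(2-w)].
\]
Continue the solution from a large real point $\eta_0$ along a complex
segment of length $1$. As long as $|w|\le1$ we have
$|f|\le|f(\eta_0)|+2=O(\eta_0)$, and Gronwall's inequality gives
\[
|w|+|p|\le\big(|w(\eta_0)|+|p(\eta_0)|\big)\,\e^{C\eta_0}.
\]
The right side is less than $1$ for large $\eta_0$. So $f$ is
holomorphic in the unit disc about every large $\eta_0$. By compactness
it is holomorphic in a half-strip $\re\eta>-d$, $|\im\eta|<d$, with
$d>0$.

The map $\eta=-\beta^{-1}\ln y$ sends the disc $|y-1|<1$ into this
half-strip when $\beta\ge\pi/(2d)$. So $f(-\beta^{-1}\ln y)$ is
holomorphic in that disc, and it is unbounded as $y\downarrow0$. Its
Taylor series at $y=1$ therefore has radius exactly $1$, which gives
(\ref{expser}).

For the Blasius flow, every point of the half-strip with $d=\rho/2$
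satisfies $|\eta|<\rho$ or $|\arg\eta|<\pi/6$. Corollary~\ref{power}
shows that this $d$ is admissible.
\end{proof}

The coefficients $c_n$ are obtained recursively by substitution into
(\ref{FS}). Like those of Liao's power series, they are polynomials in
$f''(0)$, which is fixed by the condition at infinity.

\textbf{Remark 3}. Formula (\ref{asym}) suggests why the divergence is
hard to see in tables. For the Blasius flow with $\beta=4$ and $h=-1$,
the asymptotic expression for $|f_m/f_0|$ is
$\e^{-33}m!/(16^m\sqrt{\pi m})$. It does not reach $1$ until $m$ is
about $70$. This is only an indication, since (\ref{asym}) is a limit
and not an error bound at finite $m$.

\textbf{Remark 4}. By (\ref{asym}), the ratio of successive terms grows
like $2\kappa|h|m/\beta^2$. Thus the ratio hypothesis of \cite{turk} and
the analyticity in $q$ discussed in \cite{xu} both fail for
(\ref{Liao}). The theorem does not dispute the accuracy of low-order
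truncations. It also leaves open Pad\'e summation, parameters that vary
with the order of truncation, and other choices of operator, initial
guess or auxiliary function.

\section{Conclusion}

In a power basis, and for a solution regular on the positive axis, $h$
and $t_0$ give the same convergence intervals for all $h\in(-1,0)$
exactly when the solution is holomorphic in $\re z>-\sigma$. This holds
for every equation of the form (\ref{U}), so the relation of Liu and Liu
extends to problems with no known closed form. In an exponential basis
the two parameters can behave very differently. For the Blasius and
Falkner--Skan flows, the choice $t_0=1$ gives convergence on the whole
half-line once $\beta$ is large enough, whereas Liao's series diverges
factorially for every fixed $h$ and $\beta$.

\end{document}
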